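\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim} \newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb{R}} \newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmed}{L_{\mathrm{med}}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}} \newcommand{\fW}{\mathfrak{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark} \newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Triple intersections and the Zakharov system]{Triple
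  intersections, convolutions of singular measures, and the 3D
  Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Short, self-contained proofs are given of two results of
  Bejenaru-Herr: the $L^2$-estimate for convolutions of measures on
  transversal submanifolds, and the subcritical local well-posedness
  of the 3D Zakharov system. Both are reduced by Cauchy-Schwarz to
  measuring the intersection of three sets. For the Zakharov system,
  one volume computation covers all frequency interactions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}

In this paper we give elementary proofs of the two main results of
Bejenaru-Herr \cite{BH}. There, a convolution estimate for singular
measures is derived from the nonlinear Brascamp-Lieb inequalities of
Bennett-Bez \cite{BB}, and is then applied to the Zakharov system.
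Here the two results are obtained independently of each other from the
inequality
\begin{equation}\label{eq:basic}
  \|F\ast G\|_{L^2(A_3)}^2\leq \sup_{x\in A_1,\,y\in A_2}
  \big|(y+A_1)\cap(x+A_2)\cap A_3\big|\;\|F\|_{L^2}^2\|G\|_{L^2}^2,
\end{equation}
which holds whenever $F$ and $G$ vanish outside $A_1$ and $A_2$,
respectively.

The idea behind \eqref{eq:basic} is not new. The Cauchy-Schwarz step
which proves it was used by Koch-Steinerberger \cite{KoS}, and
Kinoshita-Schippa \cite[Section 4]{KiS} combined a discretized form of
it with a bound for the intersection of three thickened transversal
surfaces in $\R^3$. Our main observation is that for the Zakharov
system there is no need to isolate transversal pieces at all. If the
$A_i$ are entire dyadic neighborhoods of the cone and the paraboloid,
then the intersection in \eqref{eq:basic} is easy to measure, and the
result suffices for the whole subcritical range.

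\subsection{Convolutions of singular measures}
We work with three graphs in $\R^n$ under the following hypothesis.

\begin{assumption}\label{ass}
  Let $m_1,m_2,m_3\geq 1$ with $m_1+m_2+m_3=n$, and let $\theta>0$.
  \begin{enumerate}
  \item For $i=1,2,3$ we have
    $\Sigma_i=\{G_i(x,\phi_i(x)):x\in U_i\}$, where $G_i\in O(n)$, the
    set $U_i\subset\R^{n-m_i}$ is open, and
    $\phi_i\in C^1(U_i;\R^{m_i})$.
  \item For any three points $\sigma_i\in\Sigma_i$, the $n\times n$
    matrix whose rows are orthonormal bases of the three normal spaces
    $N_{\sigma_i}(\Sigma_i)$ has a determinant $d$ with
    $|d|\geq\theta$.
  \end{enumerate}
\end{assumption}

Let $\mu_i$ be the surface measure of $\Sigma_i$. For
$f\in C_c(\Sigma_1)$ and $g\in C_c(\Sigma_2)$ we write
$f\ast g=(f\mu_1)\ast(g\mu_2)$. By transversality, addition
$\Sigma_1\times\Sigma_2\to\R^n$ is a $C^1$ submersion. Using local
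coordinates in which it is a projection, one sees that
$f\ast g\in C_c(\R^n)$. As in \cite{BH}, the trace of $f\ast g$ on
$\Sigma_3$ for general $L^2$ densities is defined by continuous
extension, once the estimate below is known.

\begin{theorem}\label{thm:conv}
  Let Assumption \ref{ass} hold, and suppose that
  $\bigcap_{i=1}^3(a_i+\Sigma_i)$ has at most $\nu$ points for all
  $a_1,a_2,a_3\in\R^n$. Then, for all $f\in L^2(\Sigma_1)$ and
  $g\in L^2(\Sigma_2)$,
  \[
  \|f\ast g\|_{L^2(\Sigma_3)}\leq \nu^{\frac12}\theta^{-\frac12}
  \|f\|_{L^2(\Sigma_1)}\|g\|_{L^2(\Sigma_2)}.
  \]
\end{theorem}

H\"older regularity and size enter only through the number $\nu$. This
gives \cite[Theorem 1.3 and Corollary 1.4]{BH} with an explicit
constant.

\begin{corollary}\label{cor:conv}
  Let Assumption \ref{ass} hold. Suppose that
  $\diam(\Sigma_i)\leq R$ and that, for some $0<\beta\leq1$ and $b>0$,
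  \begin{equation}\label{eq:taylor}
    |\phi_i(x')-\phi_i(x)-D\phi_i(x)(x'-x)|\leq b|x'-x|^{1+\beta},
    \qquad x,x'\in U_i.
  \end{equation}
  Then, with $C$ depending only on $n$ and $\beta$,
  \[
  \|f\ast g\|_{L^2(\Sigma_3)}\leq
  C\big(1+R^\beta b\theta^{-1}\big)^{\frac n{2\beta}}\theta^{-\frac12}
  \|f\|_{L^2(\Sigma_1)}\|g\|_{L^2(\Sigma_2)}.
  \]
\end{corollary}

\begin{remark}
  In \cite{BH}, $\Sigma_i$ is an open part of the graph of a function
  whose derivative has $\beta$-H\"older seminorm at most $b$. This
  implies \eqref{eq:taylor} when the domain of that function is
  convex. Convexity is not written out in \cite{BH}, but the resulting
  Taylor bound is used in the proof given there, and some such
  condition is necessary. Indeed, let
  $A=\{a\in\delta\mathbb{Z}^3:a_1+a_2+a_3=0,\ |a|\leq\frac14\}$ and
  $\Sigma_i=A+D_i$, where $D_i$ is the open disc of radius $\delta/4$
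  about $0$ in the plane $x_i=0$. These are graphs of locally constant
  functions, of area $\sim1$ and with $|d|=1$, yet
  $1\ast1\gs\delta^{-1}$ on a fixed fraction of $\Sigma_3$.
\end{remark}

For surfaces in $\R^3$ such estimates go back to Bennett-Carbery-Wright
\cite{BCW} and Bejenaru-Herr-Tataru \cite{BHT}. Koch-Steinerberger
\cite{KoS} treat general codimensions by polyhedral approximation, with
the constant $\theta^{-3/2}$, and Kinoshita-Schippa \cite{KiS} obtain
$C\theta^{-1/2}$ for $C^{1,\beta}$ graphs over convex domains in the
plane. Our proof of Theorem \ref{thm:conv} is a streamlined version of
these two arguments, in which a single use of the area formula replaces
all decompositions and comparisons with the flat case.

\subsection{The 3D Zakharov system}
The second result concerns Zakharov's model \cite{Z} for Langmuir
waves,
\begin{equation}\label{eq:zak}
  i\partial_t u+\Delta u=nu,\qquad
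  \partial_t^2 n-\Delta n=\Delta|u|^2\qquad
  \text{in }(0,T)\times\R^3,
\end{equation}
where $u$ is complex-valued and $n$ is real-valued. We set
$\mathbf{H}^{s,\sigma}=H^s\times H^\sigma\times H^{\sigma-1}$ and call
the pair $(s,\sigma)$ \emph{admissible} if
\[
\sigma>-\tfrac12,\qquad \sigma\leq s\leq\sigma+1,\qquad
2s>\sigma+\tfrac12.
\]
Note that this forces $s>0$. Following the work of Bourgain-Colliander
\cite{BC} in the energy space, Ginibre-Tsutsumi-Velo \cite{GTV} proved
local well-posedness in the part of this region where $\sigma\geq0$ and
$2s\geq\sigma+1$. The whole region is covered by
\cite[Theorem 1.5]{BH}, which we prove in the following form.

\begin{theorem}\label{thm:zak}
  Let $(s,\sigma)$ be admissible and $\rho>0$. There is $0<T\leq1$
  such that for all initial data of norm at most $\rho$ in
  $\mathbf{H}^{s,\sigma}$ the system \eqref{eq:zak} has a solution with
  $(u,n,\partial_tn)\in C([0,T];\mathbf{H}^{s,\sigma})$. The solution
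  is unique in the class described in Subsection \ref{subsect:proof},
  and it is a Lipschitz function of the data. If the data also belong
  to $\mathbf{H}^{s',\sigma'}$ for an admissible pair with $s'\geq s$
  and $\sigma'\geq\sigma$, then
  $(u,n,\partial_tn)\in C([0,T];\mathbf{H}^{s',\sigma'})$.
\end{theorem}

The proof in \cite{BH} develops the two-dimensional argument of
Bejenaru-Herr-Holmer-Tataru \cite{BHHT}. It uses a Whitney
decomposition in the angle between the Schr\"odinger frequencies. For
transversal pairs it rescales, foliates the cone, and applies the
convolution estimate. Parallel pairs, high modulations, low-high
interactions and small wave frequencies each need a further argument,
based on orthogonality or on bilinear Strichartz estimates. The
appendix of \cite{BHHT} has an elementary treatment of the transversal
case in two dimensions, still for angularly localized functions. The
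later extension by Sanwal \cite{S} to a wider strip of exponents relies
on the estimates of \cite{BHHT,BH}.

All of this analysis is replaced here by Proposition \ref{prop:block}.
The geometry behind it is that two translates of the paraboloid meet
above a plane, and within this plane the cone cuts out a curve whose
neighborhood has bounded area, however large the curve is. No result
from the papers above is used in the proofs.

\section{Convolution estimates}\label{sect:conv}

We start with a weighted form of \eqref{eq:basic}, which reduces to
\eqref{eq:basic} when $w_i$ is the characteristic function of $A_i$.

\begin{lemma}\label{lem:cs}
  Let $w_1,w_2,w_3\geq0$ be measurable functions on $\R^n$ such that
  \[
  \int w_1(z-y)w_2(z-x)w_3(z)\,dz\leq K\qquad
  \text{whenever }w_1(x)>0,\ w_2(y)>0.
  \]
  Then
  \[
  \int|(Fw_1)\ast(Gw_2)|^2w_3\leq K\int|F|^2w_1\int|G|^2w_2.
  \]
\end{lemma}

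\begin{proof}
  By Cauchy-Schwarz for the measure $w_1(x)w_2(z-x)\,dx$, the quantity
  $|(Fw_1)\ast(Gw_2)(z)|^2$ is at most
  \[
  \int|F(x)|^2w_1(x)w_2(z-x)\,dx\int|G(y)|^2w_2(y)w_1(z-y)\,dy.
  \]
  Multiply by $w_3(z)$ and integrate, first with respect to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
  Let $f,g$ be continuous with compact support. For $p=G_i(x,t)$ with
  $x\in U_i$ and $t\in\R^{m_i}$ we put
  \[
  \Phi_i(p)=t-\phi_i(x),\qquad \pi_i(p)=G_i(x,\phi_i(x)),\qquad
  J_i=(\det D\Phi_iD\Phi_i^t)^{\frac12}.
  \]
  The level sets of $\Phi_i$ are translates of $\Sigma_i$. The rows of
  $D\Phi_i(p)$ form a basis of the normal space at $\pi_i(p)$ and span
  the volume $J_i(p)$. Moreover, $J_i$ is the area element of the
  graph, because
  $\det(I+D\phi_iD\phi_i^t)=\det(I+D\phi_i^tD\phi_i)$.

  Let $\chi_i$ be the uniform probability density on the $\eps$-ball
  about $0$ in $\R^{m_i}$, and let $w_i=J_i\,\chi_i(\Phi_i)$, extended
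  by zero to $\R^n$. For fixed $x,y\in\R^n$ the map
  \[
  \Psi(z)=(\Phi_1(z-y),\Phi_2(z-x),\Phi_3(z))\in\R^n
  \]
  takes each value at most $\nu$ times. It satisfies
  $|\det D\Psi(z)|\geq\theta J_1(z-y)J_2(z-x)J_3(z)$. Hence the area
  formula gives
  \[
  \int w_1(z-y)w_2(z-x)w_3(z)\,dz\leq\theta^{-1}
  \int(\chi_1\otimes\chi_2\otimes\chi_3)(\Psi)\,|\det D\Psi|\,dz
  \leq\nu\theta^{-1}.
  \]

  Let $\eta_i$ be the image of the probability measure $\chi_i(t)\,dt$
  under $t\mapsto G_i(0,t)$. For any $\mu_i$-integrable $h$, and for
  $h=1$, Fubini's theorem shows that the measure
  $(h\circ\pi_i)w_i\,dp$ equals $(h\mu_i)\ast\eta_i$. Therefore Lemma
  \ref{lem:cs} with $F=f\circ\pi_1$ and $G=g\circ\pi_2$ reads
  \[
  \int_{\Sigma_3}\int|(f\ast g)\ast\eta_1\ast\eta_2|^2(z+q)\,
  d\eta_3(q)\,d\mu_3(z)\leq\nu\theta^{-1}
  \|f\|_{L^2(\Sigma_1)}^2\|g\|_{L^2(\Sigma_2)}^2.
  \]
  Since $f\ast g$ is continuous, the inner integral tends to
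  $|f\ast g(z)|^2$ as $\eps\to0$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
  Let $e\neq0$ be the difference of two points of
  $\bigcap_i(a_i+\Sigma_i)$. Then $e=\sigma_i'-\sigma_i$ with
  $\sigma_i,\sigma_i'\in\Sigma_i$ for each $i$. By \eqref{eq:taylor},
  the component of $e$ normal to $\Sigma_i$ at $\sigma_i$ has length at
  most $b|e|^{1+\beta}$. The matrix $A$ of normals at
  $\sigma_1,\sigma_2,\sigma_3$ satisfies $\|A\|\leq\sqrt3$ and
  $|\det A|\geq\theta$, so
  \[
  3^{-\frac{n-1}2}\theta|e|\leq|Ae|\leq\sqrt3\,b|e|^{1+\beta}.
  \]
  Thus the points of the intersection are at mutual distance at least
  $r=(3^{-n/2}\theta/b)^{1/\beta}$. They lie in a set of diameter at
  most $R$, so Theorem \ref{thm:conv} applies with $\nu=(1+2R/r)^n$.
\end{proof}

\section{The Zakharov system}\label{sect:zakharov}

\subsection{Notation and function spaces}\label{subsect:not}
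Fix $0<T\leq1$. Implicit constants may depend on the Sobolev exponents,
but not on $T$. We use the Besov-type Bourgain spaces of
\cite{BHHT,BH}, except that all modulations below $T^{-1}$ are merged
into one block, as in the short-time spaces of Ionescu-Kenig-Tataru
\cite{IKT}. This will produce a positive power of $T$ at no extra cost.

Let $\la\xi\ra=(1+|\xi|^2)^{1/2}$. Frequencies $N$ range over
$2^{\N_0}$ and modulations $L$ over $T^{-1}2^{\N_0}$. The blocks
\[
\{(\xi,\tau)\in\R^3\times\R:\ N\leq\la\xi\ra<2N,\quad
L\leq T^{-1}+|\tau+h(\xi)|<2L\}
\]
partition $\R^4$. They are denoted by $\fS_{N,L}$ in the Schr\"odinger
case $h(\xi)=|\xi|^2$ and by $\fW_{N,L}$ in the wave case
$h(\xi)=\la\xi\ra$. Let $w_{N,L}$ be the function obtained by
restricting the space-time Fourier transform $\widehat w$ to such a
block. We define
\begin{align*}
  \|w\|_{X_s}^2&=\sum_NN^{2s}\Big(\sum_LL^{\frac12}
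  \|w_{N,L}\|_{L^2}\Big)^2,\\
  \|w\|_{Y_s}^2&=\sum_NN^{2s}\Big(\sum_LL^{-\frac12}
  \|w_{N,L}\|_{L^2}\Big)^2,\\
  \|w\|_{Z_s}^2&=\sum_NN^{2s}\Big(\sup_LL^{\frac12}
  \|w_{N,L}\|_{L^2}\Big)^2,
\end{align*}
with a superscript $S$ or $W$ to indicate the case. Different values of
$T$ give equivalent norms, and we write $X_{s,T}$ when $T$ has to be
displayed. All norms are invariant under time translations.

We call $w$ \emph{simple} if only finitely many $w_{N,L}$ are nonzero.
Simple functions are dense in $X_s$ and $Y_s$. We have
$\|w\|_{Z_s}\leq\|w\|_{X_s}$, and $\|F\|_{Y_s}$ is the supremum of
$|\int F\overline w|$ over all simple $w$ with $\|w\|_{Z_{-s}}\leq1$.
Cauchy-Schwarz in $\tau$ gives
$\|w_{N,L}\|_{L^\infty_tL^2_x}\ls L^{1/2}\|w_{N,L}\|_{L^2}$. Since also
$L\geq T^{-1}$, we obtain $X_s\subset C(\R;H^s)$ and
\begin{equation}\label{eq:embed}
  \|w\|_{L^\infty_tH^s}+T^{-\frac12}\|w\|_{L^2_tH^s}\ls\|w\|_{X_s},
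  \qquad \|F\|_{Y_s}\ls T^{\frac12}\|F\|_{L^2_tH^s}.
\end{equation}

Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and let
$\psi_T=\psi(\cdot/T)$. The following linear estimates are standard. We
include the proof for completeness.

\begin{lemma}\label{lem:lin}
  Let $S(t)=e^{-ith(D)}$ and $T\leq T'\leq1$. Then
  \begin{align}
    \|\psi_TS(t)w_0\|_{X_s}&\ls\|w_0\|_{H^s},\label{eq:free}\\
    \|\psi_Tw\|_{X_{s,T}}&\ls\|w\|_{X_{s,T'}},\label{eq:cut}\\
    \Big\|\psi_T\int_0^tS(t-t')F(t')\,dt'\Big\|_{X_s}
    &\ls\|F\|_{Y_s}.\label{eq:duh}
  \end{align}
\end{lemma}

\begin{proof}
  We fix $N$, conjugate by $S(t)$, and rescale time by $T$. This
  reduces matters to $h=0$ and $T=1$, for functions of $t$ with values
  in $L^2(\R^3)$ and the norm $\|w\|_B=\sum_LL^{1/2}\|w_L\|_{L^2}$.
  Splitting the sum at $L=\Lambda$ gives
  \begin{equation}\label{eq:interp}
    \|w\|_B\ls\Lambda^{\frac12}\|w\|_{L^2}
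    +\Lambda^{-\frac12}\|\partial_tw\|_{L^2},\qquad\Lambda\geq1.
  \end{equation}
  The case $\Lambda=1$ proves \eqref{eq:free}. Next, if $w$ has time
  frequencies $|\tau|\leq2\Lambda$ for some $\Lambda>0$, then
  \begin{equation}\label{eq:band}
    \|\psi w\|_B\ls\Lambda^{\frac12}\|w\|_{L^2}.
  \end{equation}
  For $\Lambda\geq1$ this follows directly from \eqref{eq:interp}. For
  $\Lambda<1$ we use \eqref{eq:interp} with parameter $1$ and the bound
  $\|w\|_{L^\infty_tL^2_x}+\|\partial_tw\|_{L^\infty_tL^2_x}
  \ls\Lambda^{1/2}\|w\|_{L^2}$. Applying \eqref{eq:band} to each
  rescaled $T'$-block of $w$ proves \eqref{eq:cut}.

  For \eqref{eq:duh} we may assume $F=F_L$. If $L=1$, we use
  \eqref{eq:interp} with $\Lambda=1$. If $L\geq2$, then
  $\int_0^tF=G(t)-G(0)$ with $\widehat G=\widehat F/(i\tau)$. Here
  $\|G\|_{L^2}\ls L^{-1}\|F\|_{L^2}$ and
  $\|G(0)\|_{L^2_x}\ls L^{-1/2}\|F\|_{L^2}$, so \eqref{eq:band} and
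  \eqref{eq:free} give the claim.
\end{proof}

\subsection{Multilinear estimates}\label{subsect:mult}
The nonlinear terms are controlled by the next theorem.

\begin{theorem}\label{thm:bil}
  For every admissible pair $(s,\sigma)$ there is $\eps>0$ such that
  \begin{align}
    \|vu\|_{Y^S_s}+\|\overline vu\|_{Y^S_s}
    &\ls T^\eps\|v\|_{X^W_\sigma}\|u\|_{X^S_s},\label{eq:bil1}\\
    \|u_1\overline{u_2}\|_{Y^W_{\sigma+1}}
    &\ls T^\eps\|u_1\|_{X^S_s}\|u_2\|_{X^S_s}.\label{eq:bil2}
  \end{align}
\end{theorem}

We prove these bounds for simple functions and define the products in
general by continuity. Each product is then the limit of the ordinary
products of the spatial frequency truncations of its factors. In
particular, it is independent of $T$, and on any open time interval it
depends only on the factors on that interval.

All three products are dual to the form
\[
I(v,u_1,u_2)=\int_{\R^4}v\,u_1\overline{u_2}\,dx\,dt.
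\]

\begin{proposition}\label{prop:tri}
  Suppose that $a_i+a_j\geq0$ for $0\leq i<j\leq2$ and that
  $a_0+a_1+a_2>\frac12$. Then there is $\eps>0$ such that for all
  simple $v,u_1,u_2$
  \[
  |I(v,u_1,u_2)|\ls T^\eps\|v\|_{Z^W_{a_0-1}}
  \|u_1\|_{Z^S_{a_1}}\|u_2\|_{Z^S_{a_2}}.
  \]
\end{proposition}

Theorem \ref{thm:bil} follows at once. Pairing $vu$, $\overline vu$ and
$u_1\overline{u_2}$ with $\overline w$ gives $I(v,u,w)$,
$\overline{I(v,w,u)}$ and $\overline{I(w,u_2,u_1)}$, respectively. The
corresponding triples $(a_0,a_1,a_2)$ are
\[
(\sigma+1,s,-s),\qquad(\sigma+1,-s,s),\qquad(-\sigma,s,s),
\]
and they satisfy the hypothesis when $(s,\sigma)$ is admissible.

Proposition \ref{prop:tri} rests on a single dyadic estimate, which
holds with no restriction on the frequencies or modulations. We write
$L_{\min}\leq\Lmed\leq L_{\max}$ for the numbers $L_0,L_1,L_2$ in
increasing order.

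\begin{proposition}[Dyadic blocks]\label{prop:block}
  Let $v,u_1,u_2$ have $L^2$-norm one, and let their Fourier transforms
  vanish outside $\fW_{N_0,L_0}$, $\fS_{N_1,L_1}$, $\fS_{N_2,L_2}$,
  respectively. Then, with $M=\min\{N_0,N_1,N_2\}$,
  \begin{equation}\label{eq:block}
    |I(v,u_1,u_2)|^2\ls M^{-1}L_{\min}
    \min\{\Lmed,M^2\}\min\{L_{\max},M^2\}.
  \end{equation}
\end{proposition}

\begin{proof}
  By Plancherel,
  $|I(v,u_1,u_2)|\ls\|\widehat v\ast\widehat u_1\|_{L^2(\fS_{N_2,L_2})}$.
  In view of \eqref{eq:basic}, it is enough to bound the measure of
  \[
  E=\big((\xi_1,\tau_1)+\fW_{N_0,L_0}\big)\cap
  \big((\xi_0,\tau_0)+\fS_{N_1,L_1}\big)\cap\fS_{N_2,L_2}
  \]
  by the right-hand side of \eqref{eq:block}, for fixed
  $(\xi_0,\tau_0)\in\fW_{N_0,L_0}$ and
  $(\xi_1,\tau_1)\in\fS_{N_1,L_1}$. For $(\xi,\tau)\in E$, the point
  $\xi$ lies in a fixed ball of radius $2M$, and the three functions
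  \[
  \lambda_0=\tau-\tau_1+\la\xi-\xi_1\ra,\qquad
  \lambda_1=\tau-\tau_0+|\xi-\xi_0|^2,\qquad
  \lambda_2=\tau+|\xi|^2
  \]
  satisfy $|\lambda_j|<2L_j$. Hence $|E|\ls M^3L_{\min}$, which is the
  claim if $\Lmed\geq M^2$.

  Now let $\Lmed<M^2$, and choose $\{j,k\}=\{1,2\}$ with $L_j\leq L_k$.
  Then $L_j<M^2$. We write $\xi=(y,z)\in\R^2\times\R$ in orthonormal
  coordinates such that $\xi_0$ lies on the $z$-axis, and we replace
  $\tau$ by $\lambda_j$. This change of variables preserves measure. We
  bound the ranges of $\lambda_j$, $z$ and $y$ in turn.
  \begin{enumerate}
  \item The variable $\lambda_j$ lies in an interval of length $4L_j$.
  \item The variable $z$ lies in a fixed interval of length
    $\ls M^{-1}\min\{L_k,M^2\}$. The bound $\ls M$ is clear, and it
    suffices if $M=1$. If $M\geq2$, then $|\xi_0|\geq M/2$, and we also
    use that
    \[
    |2\xi\cdot\xi_0+\tau_0-|\xi_0|^2|=|\lambda_2-\lambda_1|<4L_k.
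    \]
  \item For fixed $\lambda_j$ and $z$, the variable $y$ lies in a set
    of area $\ls\min\{L_0,M^2\}$. The bound $\ls M^2$ is clear. Since
    $\xi_0$ is on the $z$-axis, we have
    \[
    \lambda_0=\la\xi-\xi_1\ra-|y|^2+\text{const}.
    \]
    The first term is $1$-Lipschitz. Along any ray $y=r\omega$,
    $|\omega|=1$, we therefore have
    $-\partial_r\lambda_0\geq2r-1\geq r$ for $r\geq1$. Thus the
    integral of $r\,dr$ over $\{r\geq1:|\lambda_0|<2L_0\}$ is at most
    $4L_0$, and the area is at most $\pi+8\pi L_0\ls L_0$.
  \end{enumerate}
  Multiplying the three bounds gives
  $|E|\ls M^{-1}\prod_{i=0}^2\min\{L_i,M^2\}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tri}}
Choose $0<\eps\leq\frac12$ with $4\eps\leq a_0+a_1+a_2-\frac12$, and
set
\[
\alpha_0(N)=N^{a_0-1}\sup_LL^{\frac12}\|v_{N,L}\|_{L^2},\qquad
\alpha_k(N)=N^{a_k}\sup_LL^{\frac12}\|(u_k)_{N,L}\|_{L^2}
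\]
for $k=1,2$. The $\ell^2$-norms of these sequences are the three norms
in the proposition. We decompose $v,u_1,u_2$ into blocks. By
\eqref{eq:block}, each resulting term of $I$ is bounded by a constant
times
\[
M^{-\frac12}\min\Big\{1,\frac{M^2}{\Lmed}\Big\}^{\frac12}
\min\Big\{1,\frac{M^2}{L_{\max}}\Big\}^{\frac12}
N_0\prod_{i=0}^2N_i^{-a_i}\alpha_i(N_i).
\]

We first sum over the modulations. If $\Lmed=2^l/T$, then $L_{\min}$
takes at most $l+1$ values. Hence
\[
\sum_{L_{\min}\leq\Lmed}\min\Big\{1,\frac{M^2}{\Lmed}\Big\}^{\frac12}
\leq\sum_{l\geq0}(l+1)(2^{-l}TM^2)^\eps\ls T^\eps M^{2\eps}.
\]
Next we claim that, summing over nonzero terms only,
\[
\sum_{L_{\max}}\min\Big\{1,\frac{M^2}{L_{\max}}\Big\}^{\frac12}
\ls M^{1+\eps}N_0^{-1}.
\]
If $N_0\sim M$, this holds because the sum is $\ls\log(2M)$. If
$N_0\gg M$, consider points $(\xi_i,\tau_i)$ of the three blocks with
$(\xi_2,\tau_2)=(\xi_0,\tau_0)+(\xi_1,\tau_1)$. One of
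$|\xi_1|,|\xi_2|$ is less than $2M$ and the other is $\sim N_0$, so
\[
6L_{\max}\geq\big||\xi_2|^2-|\xi_1|^2-\la\xi_0\ra\big|\gs N_0^2,
\]
and the sum is $\ls M/N_0$.

It remains to sum
\[
T^\eps M^{\frac12+3\eps}\prod_{i=0}^2N_i^{-a_i}\alpha_i(N_i)
\]
over the frequencies. In a nonzero term the two largest of
$N_0,N_1,N_2$ are comparable, and their two exponents $a_i$ have a
nonnegative sum. Therefore
\[
M^{\frac12+3\eps}\prod_{i=0}^2N_i^{-a_i}
\ls M^{\frac12+3\eps-a_0-a_1-a_2}\leq M^{-\eps}.
\]
We sum over the smallest frequency using the factor $M^{-\eps}$, and
over the two comparable ones by Cauchy-Schwarz. \qed

\subsection{Proof of Theorem \ref{thm:zak}}\label{subsect:proof}
As in \cite{GTV,BHHT}, we put $v=n+i\la\nabla\ra^{-1}\partial_tn$. Then
$n=\Re v$ and $\partial_tn=\la\nabla\ra\Im v$, and \eqref{eq:zak} is
equivalent to
\begin{equation}\label{eq:red}
  i\partial_tu+\Delta u=u\Re v,\qquad
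  i\partial_tv-\la\nabla\ra v
  =-\la\nabla\ra^{-1}(\Re v+\Delta|u|^2).
\end{equation}
Let $U=(u,v)$, $\cH=H^s\times H^\sigma$,
$\cX_T=X^S_s\times X^W_\sigma$ and $\cY_T=Y^S_s\times Y^W_\sigma$. By a
\emph{solution} on $[0,T]$ we mean the restriction of an element of
$\cX_T$ which satisfies \eqref{eq:red} on $(0,T)$ in the sense of
distributions. This is the uniqueness class in Theorem \ref{thm:zak},
and it is contained in $C([0,T];\cH)$.

We write the right-hand side of \eqref{eq:red} as $AU+B(U,U)$, where
\[
AU=(0,-\la\nabla\ra^{-1}\Re v),\qquad
B(U,\tilde U)=\big(u\Re\tilde v,\,
-\la\nabla\ra^{-1}\Delta(u\overline{\tilde u})\big).
\]
By \eqref{eq:embed} and Theorem \ref{thm:bil},
\begin{equation}\label{eq:AB}
  \|AU\|_{\cY_T}\ls T\|U\|_{\cX_T},\qquad
  \|B(U,\tilde U)\|_{\cY_T}\ls T^\eps\|U\|_{\cX_T}\|\tilde U\|_{\cX_T}.
\end{equation}

{\em Step 1. Existence and Lipschitz dependence.} With
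$S(t)=(e^{it\Delta},e^{-it\la\nabla\ra})$ and $U_0\in\cH$, let
\[
\Gamma U=\psi_TS(t)U_0-i\psi_T\int_0^tS(t-t')\big(AU+B(U,U)\big)(t')\,dt'.
\]
An element $U\in\cX_T$ is a solution with initial value $U_0$ if and
only if $U=\Gamma U$ on $[0,T]$. Lemma \ref{lem:lin} and \eqref{eq:AB}
give $\|\Gamma0\|_{\cX_T}\leq C\|U_0\|_{\cH}$ and
\[
\|\Gamma U-\Gamma\tilde U\|_{\cX_T}\leq
CT^\eps\big(1+\|U\|_{\cX_T}+\|\tilde U\|_{\cX_T}\big)
\|U-\tilde U\|_{\cX_T}.
\]
Let $\|U_0\|_{\cH}\leq\rho$, and choose $T$ with
$CT^\eps(1+4C\rho)\leq\frac12$. Then $\Gamma$ maps the closed ball of
radius $2C\rho$ in $\cX_T$ to itself, with Lipschitz constant
$\frac12$. Its fixed point is a solution. Two such fixed points satisfy
$\|U-\tilde U\|_{\cX_T}\leq2C\|U_0-\tilde U_0\|_{\cH}$.

{\em Step 2. Uniqueness.} Let $U,\tilde U\in\cX_T$ be solutions on
$[0,T]$ which agree at time $t_0$, and let
$J=[t_0,t_0+\delta]\subset[0,T]$. Denote by $\|\cdot\|_J$ the infimum
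of the $\cX_\delta$-norms of all extensions from $J$. By
\eqref{eq:cut}, we have $\|U\|_J+\|\tilde U\|_J\leq C'$ with $C'$
independent of $t_0$ and $\delta$. The difference $V=U-\tilde U$
vanishes at $t_0$ and solves the linear equation with right-hand side
$AV+B(U,V)+B(V,\tilde U)$. Applying \eqref{eq:duh} and \eqref{eq:AB},
with $\delta$ in place of $T$, to extensions from $J$ gives
\[
\|V\|_J\ls\delta^\eps(1+C')\|V\|_J.
\]
Hence $V=0$ on $J$ if $\delta$ is small, independently of $t_0$.
Finitely many such intervals cover $[0,T]$.

{\em Step 3. Persistence of regularity.} Primes will denote the spaces
associated with $(s',\sigma')$. Suppose first that $s'=s$ or
$\sigma'=\sigma$. If $s'=s$, we use \eqref{eq:bil1} at $(s,\sigma)$ and
\eqref{eq:bil2} at $(s,\sigma')$. If $\sigma'=\sigma$, we use
\eqref{eq:bil1} at $(s',\sigma)$ and \eqref{eq:bil2} at $(s,\sigma)$.
In both cases, for some $\eps>0$ and all $0<\delta\leq1$,
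\[
\|AU+B(U,U)\|_{\cY'_\delta}\ls
\delta^\eps\big(1+\|U\|_{\cX_\delta}\big)\|U\|_{\cX'_\delta}.
\]
Let $U_0\in\cH'$. For $\delta$ small in terms of $\|U_0\|_{\cH}$ and
the exponents alone, the iterates $\Gamma^k0$ on the time scale
$\delta$ converge in $\cX_\delta$ and stay bounded in $\cX'_\delta$. By
Fatou's lemma their limit lies in $\cX'_\delta\subset C(\R;\cH')$, and
by Step 2 it agrees with the given solution $U$. Since $U$ is bounded
in $\cH$ on $[0,T]$, we can repeat this with a fixed step $\delta$ and
obtain $U\in C([0,T];\cH')$.

In general we apply this argument repeatedly, replacing in alternation
$s$ by $\min\{s',\sigma+1\}$ and $\sigma$ by $\min\{\sigma',s\}$. Every
pair which occurs is admissible. Only the condition
$2s>\sigma+\frac12$ after the second replacement needs comment. At that
point either $s=s'$ and $\sigma\leq\sigma'$, or $s>\frac12$ and
$\sigma\leq s$. Each round increases $\sigma$ by $1$ or makes it equal
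to $\sigma'$, and in the latter case the next replacement makes $s$
equal to $s'$. Thus $(s',\sigma')$ is reached after finitely many
steps. \qed

\begin{thebibliography}{99}

\bibitem{BH} I. Bejenaru and S. Herr, \emph{Convolutions of singular
    measures and applications to the Zakharov system}, J. Funct. Anal.
  \textbf{261} (2011), 478--506, arXiv:1009.3250.

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer, and D. Tataru,
  \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data},
  Nonlinearity \textbf{22} (2009), 1063--1089, arXiv:0811.3047.

\bibitem{BHT} I. Bejenaru, S. Herr, and D. Tataru, \emph{A convolution
    estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam.
  \textbf{26} (2010), 707--728.

\bibitem{BB} J. Bennett and N. Bez, \emph{Some nonlinear Brascamp-Lieb
    inequalities and applications to harmonic analysis}, J. Funct.
  Anal. \textbf{259} (2010), 2520--2556.

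\bibitem{BCW} J. Bennett, A. Carbery, and J. Wright, \emph{A non-linear
    generalisation of the Loomis-Whitney inequality and applications},
  Math. Res. Lett. \textbf{12} (2005), 443--457.

\bibitem{BC} J. Bourgain and J. Colliander, \emph{On wellposedness of
    the Zakharov system}, Internat. Math. Res. Notices (1996), no.~11,
  515--546.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, and G. Velo, \emph{On the Cauchy
    problem for the Zakharov system}, J. Funct. Anal. \textbf{151}
  (1997), 384--436.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig, and D. Tataru, \emph{Global
    well-posedness of the KP-I initial-value problem in the energy
    space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{KiS} S. Kinoshita and R. Schippa, \emph{Loomis-Whitney-type
    inequalities and low regularity well-posedness of the periodic
    Zakharov-Kuznetsov equation}, J. Funct. Anal. \textbf{280} (2021),
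  108904, arXiv:2003.02694.

\bibitem{KoS} H. Koch and S. Steinerberger, \emph{Convolution estimates
    for singular measures and some global nonlinear Brascamp-Lieb
    inequalities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145}
  (2015), 1223--1237, arXiv:1404.4536.

\bibitem{S} A. Sanwal, \emph{Local well-posedness for the Zakharov
    system in dimension $d\leq3$}, Discrete Contin. Dyn. Syst.
  \textbf{42} (2022), 1067--1103, arXiv:2103.09259.

\bibitem{Z} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov.
  Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
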